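\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Fractional kinetic Fokker-Planck by duality]{A duality proof of existence for the fractional kinetic Fokker-Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Duong and Lu that the fractional kinetic Fokker-Planck equation (FKFPE) has a non-negative weak solution of unit mass. The proof has two main steps: an energy estimate for the positive part of a test function, and one application of the Hahn-Banach theorem. The sublinear functional is chosen so that the solution is automatically non-negative and integrable. No approximate solutions and no stochastic processes are used. The moment conditions on the initial datum turn out to be unnecessary, and the argument also covers external force fields and multi-component systems.
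\end{abstract}

\keywords{Fractional kinetic Fokker-Planck equation, weak solutions, duality methods, Hahn-Banach theorem.}
\subjclass[2020]{Primary: 35Q84; Secondary: 35R11, 46A22.}

\maketitle

\section{Introduction}

This paper is about weak solutions of the fractional kinetic Fokker-Planck equation (FKFPE)
\begin{equation}\label{eq:FKFPE}
\begin{cases}
\partial_t f+v\cdot\nabla_x f=\dv_v(\nabla\Psi(v)f)-(-\Delta_v)^s f & \text{in } (0,T)\times\R^d\times\R^d,\\
f(0,x,v)=f_0(x,v) & \text{in } \R^d\times\R^d.
\end{cases}
\end{equation}
Here $T>0$ is arbitrary, $s\in(0,1]$, and $(-\Delta_v)^s$ is the Fourier multiplier in the variable $v$ with symbol $|\xi|^{2s}$. The unknown is the phase space density of a particle obeying
\begin{equation}\label{eq:SDE}
dX_t=V_t\,dt,\qquad dV_t=-\nabla\Psi(V_t)\,dt+dL_t,
\end{equation}
where $L$ is an isotropic $2s$-stable L\'evy process. One therefore wants a solution that is a probability density at each time.

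Duong and Lu \cite{DL} proved that such a solution exists for a general friction potential $\Psi$. Building on work of Bowles and Agueh \cite{BA}, they alternate convolution with a truncated fractional heat kernel and a minimization step for an optimal transport cost. Their proof needs pointwise kernel bounds, an analysis of the minimizers, moment estimates and the control of five error terms.

Several other methods are available for equations of this type. For $\Psi(v)=|v|^2/2$ the equation can be solved by the Fourier transform; see \cite[Section 5]{CMT}. For general drifts one can solve a regularized equation, derive uniform bounds and pass to the limit, as Lafleche \cite{Laf} does in the spatially homogeneous case and Li and Mu \cite{LM} do for degenerate local equations. One can also take the law of the solution of \eqref{eq:SDE}. This relies on the construction of the stable process and on It\^o's formula with jumps \cite{App}, and the existence of a density requires a further argument, based on the Jacobian of the stochastic flow or, as in \cite{Zh}, on the Malliavin calculus.

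The work closest to ours is that of Aceves-S\'anchez and Cesbron \cite{AC}, who treat $\Psi(v)=|v|^2/2$ with an external field and $L^2$ data. Following Degond \cite{Deg} and Carrillo \cite{Car}, they use J.-L. Lions' form of the Lax-Milgram theorem \cite{Lio}, which converts an estimate on test functions into a weak solution. That theorem gives no information on the sign or the integrability of the solution. Positivity is proved afterwards by testing the equation with the negative part of the solution, which requires integration by parts in a space of non-smooth functions adapted to the equation.

Our aim is to obtain existence, sign and integrability from a single duality argument, in which the energy computation is done on test functions only. With $z=(x,v)$, put
\[
b(z):=(v,-\nabla\Psi(v)),\qquad \Lc:=b\cdot\nabla_z-(-\Delta_v)^s,\qquad \A:=-\partial_t-\Lc .
\]
A weak solution is a function that represents the linear functional $\A\varphi\mapsto\int f_0\,\varphi(0)\,dz$. We find one in two steps.
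\begin{enumerate}
\item A one-sided estimate. For each constant $m\ge0$, we bound $\int f_0\,\varphi(0)\,dz$ from above by $mT$ plus a norm of the positive part of $\A\varphi-m$.
\item Extension. The Hahn-Banach theorem extends the functional and preserves all these bounds. The bound with $m=0$ says that the extension is a non-negative function, and the bound with $m=1$ says that this function is integrable.
\end{enumerate}
Conservation of mass then follows by testing the equation with a cut-off function.

The ingredients are classical. Existence by duality is the principle behind \cite{Lio,Deg,Car,AC}. Multiplying by a power of a truncation is Stampacchia's method \cite{Sta}. Encoding positivity by the norm of the positive part is the idea of Phillips' dispersive operators \cite{Phi} and of the half-norms of Arendt, Chernoff and Kato \cite{ACK}. Constructing probability measures by the Hahn-Banach theorem is familiar from Strassen \cite{Str}. What we add is their combination in the functional \eqref{eq:N}, which we have not seen used for \eqref{eq:FKFPE}.

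\subsection{Main result}
We need only one condition on the potential.

\begin{assumption}\label{ass:psi}
$\Psi\in C^{1,1}(\R^d)$, that is, $\Psi$ is differentiable and $\nabla\Psi$ is Lipschitz on $\R^d$.
\end{assumption}

Thus $b$ is Lipschitz, and $\kappa:=\|\dv b\|_{L^\infty}=\|\Delta\Psi\|_{L^\infty}$ is finite. Solutions are understood as in \cite{DL}.

\begin{definition}\label{def:weak}
Let $f_0$ be a probability density on $\R^{2d}$. A measurable function $f$ on $(0,T)\times\R^{2d}$ is a weak solution of \eqref{eq:FKFPE} if
\begin{enumerate}
\item $\int_{\R^{2d}}f(t,z)\,dz=1$ for every $t\in(0,T)$;
\item $f\ge0$ almost everywhere;
\item every $\varphi\in C_c^\infty((-T,T)\times\R^{2d})$ satisfies
\begin{multline}\label{eq:weak}
\int_0^T\!\!\int_{\R^{2d}} f\,\big(\partial_t\varphi+v\cdot\nabla_x\varphi-\nabla\Psi\cdot\nabla_v\varphi-(-\Delta_v)^s\varphi\big)\,dz\,dt\\
+\int_{\R^{2d}}f_0\,\varphi(0)\,dz=0.
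\end{multline}
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $s\in(0,1]$ and $1<p\le\infty$, and let $\Psi$ satisfy Assumption \ref{ass:psi}. For every probability density $f_0\in L^p(\R^{2d})$, equation \eqref{eq:FKFPE} has a weak solution $f$ in the sense of Definition \ref{def:weak}. It can be chosen so that, for all $t\in(0,T)$,
\begin{equation}\label{eq:Lp}
\|f(t)\|_{L^p(\R^{2d})}\le e^{(1-1/p)\kappa t}\,\|f_0\|_{L^p(\R^{2d})}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.3]{DL}. There too $D^2\Psi$ is bounded, and it is assumed in addition that $\Psi\ge0$, that $\Psi\in C^{2,1}$, and that $\int(|z|^2+\Psi(v))f_0\,dz<\infty$. We prove the existence theorem itself and make no claim about the convergence of the splitting scheme, or about uniqueness.

\begin{remark}
In \cite[Definition 1.2]{DL} the term $\nabla\Psi\cdot\nabla_v\varphi$ is printed with a plus sign. The minus sign in \eqref{eq:weak} is the one that corresponds to \eqref{eq:FKFPE} and that appears in the proof in \cite{DL}. Since Assumption \ref{ass:psi} is invariant under $\Psi\mapsto-\Psi$, Theorem \ref{thm:main} holds with either sign.
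\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:frac} proves two elementary facts about the fractional Laplacian, and Section \ref{sec:est} proves the one-sided estimate. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}. Section \ref{sec:ext} describes other systems to which the proof applies.

\subsection{Notation}
All functions are real-valued. We write $a_+:=\max\{a,0\}$, $Q:=(0,T)\times\R^{2d}$ and $\D:=C_c^\infty((-T,T)\times\R^{2d})$. The norm of $L^r(\R^{2d})$ is $\|\cdot\|_r$, and integrals in $z$ are over $\R^{2d}$. The exponent conjugate to $p$ is $q$, so that $1\le q<\infty$.

\section{The fractional Laplacian}\label{sec:frac}

For $\chi\in C_c^\infty(\R^{2d})$ and $w\in\R^d$, let
\[
\tau_w\chi(x,v):=\chi(x,v+w),\qquad \delta_w\chi:=2\chi-\tau_w\chi-\tau_{-w}\chi .
\]
We use the standard formulas
\begin{equation}\label{eq:frac}
\begin{aligned}
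(-\Delta_v)^s\chi&=c_{d,s}\int_{\R^d}\frac{\delta_w\chi}{|w|^{d+2s}}\,dw\qquad(0<s<1),\\
-\Delta_v\chi&=\lim_{h\to0}\,h^{-2}\sum_{i=1}^d\delta_{he_i}\chi\qquad\text{in }L^1(\R^{2d}),
\end{aligned}
\end{equation}
where $c_{d,s}>0$. For the first, see \cite[Section 3]{DPV}; the second follows from Taylor's formula. The next lemma is well known, part (2) being a weak form of the Stroock-Varopoulos inequality.

\begin{lemma}\label{lem:frac}
Let $s\in(0,1]$ and $\chi\in C_c^\infty(\R^{2d})$.
\begin{enumerate}
\item $\|(-\Delta_v)^s\chi\|_r\le C_{d,s}\,(\|\chi\|_r+\|D_v^2\chi\|_r)$ for $1\le r\le\infty$.
\item $\int\beta(\chi)\,(-\Delta_v)^s\chi\,dz\ge0$ for every non-decreasing $\beta:\R\to\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear if $s=1$. If $s<1$, Taylor's formula gives
\[
\|\delta_w\chi\|_r\le\min\{4\|\chi\|_r,\ |w|^2\|D_v^2\chi\|_r\},
\]
and we integrate this against $|w|^{-d-2s}\,dw$. For part (2), a translation in $v$ gives
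\[
\int\beta(\chi)\,\delta_w\chi\,dz=\int\big(\beta(\tau_w\chi)-\beta(\chi)\big)(\tau_w\chi-\chi)\,dz\ge0 .
\]
Since $\beta(\chi)$ is bounded and both formulas in \eqref{eq:frac} converge in $L^1$, the claim follows.
\end{proof}

By part (1), $\A\varphi\in C([0,T];L^r(\R^{2d}))$ for all $\varphi\in\D$ and $1\le r\le\infty$.

\section{A one-sided a priori estimate}\label{sec:est}

\begin{lemma}\label{lem:est}
For every $\varphi\in\D$ and every constant $m\ge0$,
\begin{equation}\label{eq:est}
\big\|(\varphi(0)-mT)_+\big\|_q\le\int_0^T e^{\kappa t/q}\,\big\|(\A\varphi(t)-m)_+\big\|_q\,dt .
\end{equation}
\end{lemma}

\begin{proof}
On $[0,T]\times\R^{2d}$ set $u:=\varphi-m(T-t)$ and $G:=(\A\varphi-m)_+$, so that
\begin{equation}\label{eq:sub}
-\partial_tu-b\cdot\nabla_zu+(-\Delta_v)^s\varphi=\A\varphi-m\le G .
\end{equation}
The function $u_+$ is Lipschitz, and it has compact support because $u\le\varphi$. Hence $y(t):=\|u_+(t)\|_q$ is Lipschitz, with $y(T)=0$.

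Let $\beta(a):=a^{q-1}$ for $a>0$ and $\beta(a):=0$ for $a\le0$. Then $\beta(u)\nabla_{t,z}u=\frac1q\nabla_{t,z}(u_+^q)$ almost everywhere, also when $q=1$. Multiply \eqref{eq:sub} by $\beta(u)$ and integrate in $z$. At a fixed time $\beta(u)$ is a non-decreasing function of $\varphi$, so the diffusion term is non-negative by Lemma \ref{lem:frac} (2). The transport term is
\[
-\frac1q\int b\cdot\nabla_z(u_+^q)\,dz=\frac1q\int(\dv b)\,u_+^q\,dz\ge-\frac\kappa q\,y^q .
\]
By H\"older's inequality we obtain, for almost every $t$ with $y(t)>0$,
\[
-y^{q-1}y'-\frac\kappa q\,y^q\le\int\beta(u)\,G\,dz\le y^{q-1}\|G(t)\|_q ,
\]
and therefore
\[
-\big(e^{\kappa t/q}y\big)'\le e^{\kappa t/q}\|G(t)\|_q .
\]
The last inequality also holds almost everywhere on $\{y=0\}$, since these points are minima of $y$. Integrating it over $(0,T)$ gives \eqref{eq:est}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

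We use two textbook results.
\begin{itemize}
\item The Hahn-Banach theorem \cite[Theorem 1.1]{Bre}. Let $X$ be a real vector space and let $N:X\to\R$ be subadditive and positively homogeneous. A linear functional $\ell$ on a subspace of $X$ with $\ell\le N$ extends to a linear functional on $X$ with $\ell\le N$.
\item The duality of Lebesgue spaces \cite{BP}. For $1\le q<\infty$, the pairing $\int_Qfg$ identifies the dual of $L^1(0,T;L^q(\R^{2d}))$ isometrically with the space of measurable $f$ on $Q$ for which the norm $\operatorname{ess\,sup}_t\|f(t)\|_p$ is finite.
\end{itemize}

\subsection{A non-negative integrable solution}
Give $X:=L^1(0,T;L^q(\R^{2d}))$ the equivalent norm
\[
\|g\|_X:=\|f_0\|_p\int_0^Te^{\kappa t/q}\|g(t)\|_q\,dt ,
\]
and define
\begin{equation}\label{eq:N}
N(g):=\inf_{m\ge0}\big\{mT+\|(g-m)_+\|_X\big\},\qquad g\in X .
\end{equation}
Then $0\le N(g)\le\|g\|_X$. The expression in braces is subadditive and positively homogeneous in the pair $(g,m)$, so $N$ has the same two properties.

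Let $\varphi\in\D$ and $m\ge0$. Since $f_0$ is a probability density, H\"older's inequality and Lemma \ref{lem:est} give
\[
\int f_0\,\varphi(0)\,dz\le mT+\int f_0\,(\varphi(0)-mT)_+\,dz\le mT+\|(\A\varphi-m)_+\|_X .
\]
Thus $\int f_0\,\varphi(0)\,dz\le N(\A\varphi)$. Applied to $\pm\varphi$, this shows that the integral vanishes whenever $\A\varphi=0$ in $X$. Hence
\[
\ell(\A\varphi):=\int f_0\,\varphi(0)\,dz
\]
defines a linear functional on the subspace $\A\D$ of $X$, and $\ell\le N$ there. Extend it to $X$ by the Hahn-Banach theorem. The extension has norm at most $1$ because $N\le\|\cdot\|_X$, so it is represented by a function $f$ that satisfies \eqref{eq:Lp} for almost every $t$. By construction,
\begin{equation}\label{eq:rep}
\int_Qf\,\A\varphi=\int f_0\,\varphi(0)\,dz\quad(\varphi\in\D),\qquad\quad \int_Qfg\le N(g)\quad(g\in X).
\end{equation}

The first relation is the weak formulation \eqref{eq:weak}. In the second take $g=\pm\mathbf 1_E$, where $E\subset Q$ is bounded and measurable. The choice $m=0$ in \eqref{eq:N} gives $N(-\mathbf 1_E)=0$, and the choice $m=1$ gives $N(\mathbf 1_E)\le T$. So
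\[
0\le\int_Ef\le T
\]
for all such $E$. Therefore $f\ge0$ almost everywhere and $f\in L^1(Q)$.

\subsection{Conservation of mass}
Definition \ref{def:weak} (1) concerns every time, so we first choose the weakly continuous representative of $f$. For $\chi\in C_c^\infty(\R^{2d})$, the test functions $\eta(t)\chi(z)$ with $\eta\in C_c^\infty(-T,T)$ in \eqref{eq:weak} show that
\begin{equation}\label{eq:time}
\int f(t)\,\chi\,dz=\int f_0\,\chi\,dz+\int_0^t\!\!\int f(t')\,\Lc\chi\,dz\,dt'
\end{equation}
for almost every $t$. The right-hand side is thus at most $e^{\kappa t/q}\|f_0\|_p\|\chi_+\|_q$ for almost every $t$, and by continuity for every $t\in[0,T]$. So for every $t$ it is, as a linear functional of $\chi$, represented by a non-negative function that obeys the bound \eqref{eq:Lp}. This function equals $f(t)$ for almost every $t$, as one sees by letting $\chi$ run through a countable set dense in $L^q$. After changing $f$ on a null set of times, we therefore have $f(t)\ge0$, \eqref{eq:Lp} and \eqref{eq:time} for all $t\in[0,T]$ and all $\chi$.

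Now fix $\chi$ with $\mathbf 1_{\{|z|\le1\}}\le\chi\le\mathbf 1_{\{|z|\le2\}}$, and put $\chi_n(z):=\chi(z/n)$. Then
\[
\Lc\chi_n(z)=\frac{b(z)}n\cdot(\nabla\chi)(z/n)-n^{-2s}\big((-\Delta_v)^s\chi\big)(z/n).
\]
By Lemma \ref{lem:frac} (1) and the bound $|b(z)|\le C(1+|z|)$, these functions are uniformly bounded and tend to $0$ pointwise. Since $f\in L^1(Q)$, dominated convergence on the right-hand side of \eqref{eq:time} yields
\[
\int f(t)\,dz=\lim_{n\to\infty}\int f(t)\,\chi_n\,dz=\int f_0\,dz=1\qquad\text{for every }t\in[0,T].
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
A weak solution exists even if the probability density $f_0$ belongs to no $L^p$ with $p>1$. Splitting $f_0$ over the sets $\{k-1<f_0\le k\}$ writes it as a countable convex combination of bounded probability densities. The same combination of the corresponding solutions converges in $L^1(Q)$, and it satisfies Definition \ref{def:weak} because $\A\varphi$ is bounded.
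\end{remark}

\section{Extensions to other systems}\label{sec:ext}

The only property of $b$ used above is that it is Lipschitz, and the dimension of the variable $x$ played no role. Hence Theorem \ref{thm:main} holds, with the same proof and with $\kappa=\|\dv b\|_{L^\infty}$, for
\[
\partial_tf+\dv_z(bf)=-(-\Delta_v)^sf,\qquad z=(x,v)\in\R^k\times\R^d,
\]
where $b$ is any Lipschitz vector field on $\R^{k+d}$. The diffusion term may also be deleted throughout, which recovers the existence theorem for the kinetic transport equation \cite[Theorem 3.3]{DL}. We obtain in particular weak solutions for the two systems proposed in \cite[Section 6]{DL}.

\subsection{External force fields}
For $U,\Psi\in C^{1,1}(\R^d)$, the choice $b(x,v)=(v,-\nabla U(x)-\nabla\Psi(v))$ gives a non-negative weak solution of unit mass to
\[
\partial_tf+v\cdot\nabla_xf=\dv_v\big((\nabla U(x)+\nabla\Psi(v))f\big)-(-\Delta_v)^sf .
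\]

\subsection{Multi-component systems}
For $\Psi\in C^{1,1}(\R^d)$ and $z=(x_1,\dots,x_n)\in\R^{nd}$, the choice $b(z)=(x_2,\dots,x_n,-\nabla\Psi(x_n))$ does the same for
\[
\partial_tf+\sum_{i=2}^nx_i\cdot\nabla_{x_{i-1}}f=\dv_{x_n}(\nabla\Psi(x_n)f)-(-\Delta_{x_n})^sf .
\]

\begin{thebibliography}{99}

\bibitem{AC} P. Aceves-S\'anchez and L. Cesbron. Fractional diffusion limit for a fractional Vlasov-Fokker-Planck equation. \emph{SIAM J. Math. Anal.}, 51(1):469--488, 2019. arXiv:1606.07939.

\bibitem{App} D. Applebaum. \emph{L\'evy Processes and Stochastic Calculus}. Cambridge University Press, second edition, 2009.

\bibitem{ACK} W. Arendt, P. R. Chernoff and T. Kato. A generalization of dissipativity and positive semigroups. \emph{J. Operator Theory}, 8:167--180, 1982.

\bibitem{BP} A. Benedek and R. Panzone. The spaces $L^P$, with mixed norm. \emph{Duke Math. J.}, 28:301--324, 1961.

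\bibitem{BA} M. Bowles and M. Agueh. Weak solutions to a fractional Fokker-Planck equation via splitting and Wasserstein gradient flow. \emph{Appl. Math. Lett.}, 42:30--35, 2015.

\bibitem{Bre} H. Brezis. \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}. Springer, 2011.

\bibitem{CMT} J. A. Ca\~nizo, S. Mischler and N. Tassi. Self-similarity and diffusive limits for linear kinetic equations: a Wild sum approach. arXiv:2605.24685, 2026.

\bibitem{Car} J. A. Carrillo. Global weak solutions for the initial-boundary-value problems to the Vlasov-Poisson-Fokker-Planck system. \emph{Math. Methods Appl. Sci.}, 21:907--938, 1998.

\bibitem{Deg} P. Degond. Global existence of smooth solutions for the Vlasov-Fokker-Planck equation in 1 and 2 space dimensions. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 19:519--542, 1986.

\bibitem{DPV} E. Di Nezza, G. Palatucci and E. Valdinoci. Hitchhiker's guide to the fractional Sobolev spaces. \emph{Bull. Sci. Math.}, 136:521--573, 2012.

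\bibitem{DL} M. H. Duong and Y. Lu. An operator splitting scheme for the fractional kinetic Fokker-Planck equation. \emph{Discrete Contin. Dyn. Syst.}, 39(10):5707--5727, 2019. Our references are to the arXiv version of June 2018.

\bibitem{Laf} L. Lafleche. Fractional Fokker-Planck equation with general confinement force. arXiv:1803.02672, 2018.

\bibitem{LM} H. Li and L. Mu. Well-posedness and quantitative stability for degenerate Fokker-Planck equations with rough coefficients. arXiv:2611.01894, 2026.

\bibitem{Lio} J.-L. Lions. \emph{\'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites}. Springer, 1961.

\bibitem{Phi} R. S. Phillips. Semi-groups of positive contraction operators. \emph{Czechoslovak Math. J.}, 12:294--313, 1962.

\bibitem{Sta} G. Stampacchia. Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus. \emph{Ann. Inst. Fourier}, 15:189--258, 1965.

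\bibitem{Str} V. Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.}, 36:423--439, 1965.

\bibitem{Zh} X. Zhang. Fundamental solution of kinetic Fokker-Planck operator with anisotropic nonlocal dissipativity. arXiv:1301.0147, 2013.

\end{thebibliography}

\end{document}
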